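\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\err}{\operatorname{err}}

\title{Exact small deviation asymptotics for Gaussian multiplicative chaos and the partition function of the massless Sinh--Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

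\begin{document}
\maketitle

\begin{abstract}
We consider subcritical Gaussian multiplicative chaos built from a non-degenerate field with zero spatial mean on the $d$-dimensional torus. For sufficiently regular covariances, the probability that the total mass is less than $\eps$ is shown to be $(A+o(1))\exp(-C\eps^{-2d/\gamma^2})$, with an explicit prefactor $A$. We find the optimal Sobolev thresholds for this formula and for its logarithmic version.

We also prove that the free energy of the massless Sinh--Gordon model converges for all $\gamma\in(0,2)$, as conjectured by Barashkov, Oikarinen and Wong. More precisely, the partition function on the torus of side $R$ is $\frac{\Gamma(1/4)^2}{2\sqrt\pi}e^{-FR^2}$ for some $F>0$, up to a relative error smaller than any power of $R^{-1}$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Small deviations of Gaussian multiplicative chaos}

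Let $Z$ be a centred $\log$-correlated Gaussian field on $\T^d=\R^d/\Z^d$ and let $\gamma\in(0,\sqrt{2d})$. We write
\[
M_Z(dx)=e^{\gamma Z(x)-\frac{\gamma^2}2\E[Z(x)^2]}\,dx,\qquad M_Z=M_Z(\T^d)
\]
for its Gaussian multiplicative chaos (GMC) and the total mass. If the spatial average of $Z$ can fluctuate, the left tail of $M_Z$ is typically of lognormal type \cite{Nik,TaWi}. Lacoin, Rhodes and Vargas \cite{LRV} showed that the tail is much thinner once the average is removed. For such fields Barashkov, Oikarinen and Wong \cite{BOW} proved that
\begin{equation}\label{eq:BOW}
\exp(-c_1\eps^{-2d/\gamma^2})\le \P(M_Z<\eps)\le\exp(-c_2\eps^{-2d/\gamma^2})
\end{equation}
with two unspecified constants. They assume non-degeneracy, and that the regular part of the covariance lies in $H^\sigma(\T^d\times\T^d)$ for some $\sigma>d$. Related bounds for ratios of GMC masses appear in \cite{Hua}.

More is known in two special cases. For the balanced branching random walk, Hofstetter and Zeitouni \cite{HZ} obtained the leading term of the log-Laplace transform along geometric sequences. For the free field on the circle, the Fyodorov--Bouchaud formula \cite{FB}, proved in \cite{Rem} and again in \cite{CN}, states that
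\begin{equation}\label{eq:FB}
\P(M_Z<\eps)=\exp\big(-(\Gamma(1-\tfrac{\gamma^2}2)\,\eps)^{-2/\gamma^2}\big).
\end{equation}
We show that a formula of this shape holds asymptotically in every dimension.

\subsection{Exponential interactions in large volume}

The bounds \eqref{eq:BOW} were used in \cite{BOW} to show that the partition function $Z_R$ of the massless Sinh--Gordon model on the two-dimensional torus of side $R$ satisfies $-\log Z_R\asymp R^2$. It was conjectured there that $R^{-2}\log Z_R$ converges, and that $\sqrt{M_XM_{-X}}$ has a small deviation constant when $X$ is the zero-mean free field.

The model on a cylinder was constructed in \cite{GGV}. Recently, a uniform log-Sobolev inequality and a mass gap were proved for the hierarchical model in the whole subcritical range \cite{ABHZ}, and for the Euclidean model when $\gamma<\sqrt2$ \cite{ABBD}. The proof in \cite{ABBD} uses ferromagnetic correlation inequalities for even potentials. We use convexity instead. This covers all subcritical $\gamma$ and all dimensions, as well as the non-even potential $e^{\gamma\vp}-\gamma\vp$, which governs the small deviations of $M_X$.

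The constant term that we find is a regularised determinant. Terms of this kind have long been predicted for Coulomb gases; see \cite{JMP}, and \cite{Bou} for a recent result in the determinantal case.

\subsection{Main results}

Throughout, $\beta=\gamma^2/(2d)\in(0,1)$. Let $\omega_d$ be the area of the unit sphere in $\R^d$, with $\omega_1=2$. Our reference field $X$ has covariance $G(x-y)$, where
\[
G(x)=\sum_{k\in\Z^d\setminus\{0\}}\frac{e^{2\pi ik\cdot x}}{a(k)},\qquad a(k)=\omega_d|k|^d .
\]
The function $G$ is smooth away from $0$, and $G(x)+\log|x|$ is smooth near $0$. For $d=1$ this is the field in \eqref{eq:FB}, and for $d=2$ it is the zero-mean Gaussian free field. Using the meromorphic continuation of the Epstein zeta function $\zeta_a(z)=\sum_{k\ne0}a(k)^{-z}$, put
\[
D_d=e^{-\zeta_a'(0)},\qquad A_d=\sqrt{dD_d/\pi}.
\]
The classical values $D_1=\pi$ and $D_2=\Gamma(\frac14)^4/(8\pi^2)$ give $A_1=1$ and $A_2=\Gamma(\frac14)^2/(2\pi^{3/2})$.

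We consider centred Gaussian fields $Z$ with $\int_{\T^d}Z=0$ and covariance
\[
K(x,y)=G(x-y)+h(x,y),\qquad h\text{ continuous}.
\]
Kernels are identified with operators on the space $L^2_0$ of zero-mean functions. We call $Z$ \emph{non-degenerate} if the only finite signed measures $\rho$ with $K\rho=0$ are the multiples of Lebesgue measure. Set
\[
\bar h=\int_{\T^d}h(x,x)\,dx,\qquad g(x)=\tfrac\gamma2\big(h(x,x)-\bar h\big).
\]

\begin{theorem}\label{thm:sd}
For all $d\ge1$ and $\gamma\in(0,\sqrt{2d})$ there is $C_{d,\gamma}\in(0,\infty)$ such that the following holds for every non-degenerate $Z$, with $C_Z=C_{d,\gamma}e^{-d\bar h}$.
\begin{enumerate}
\item[(i)] If $\sup_x\|h(x,\cdot)\|_{H^\sigma(\T^d)}<\infty$ for some $\sigma>d/2$, then
\[
\lim_{\eps\to0}\eps^{2d/\gamma^2}\log\P(M_Z<\eps)=-C_Z .
\]
\item[(ii)] If $h\in H^\sigma(\T^d\times\T^d)$ for some $\sigma>3d/2$, then as $\eps\to0$
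\[
\P(M_Z<\eps)\sim\frac{A_d\,e^{-\frac12(g,K^{-1}g)}}{\sqrt{\det(I+G^{-1/2}hG^{-1/2})}}\;\exp\big(-C_Z\,\eps^{-2d/\gamma^2}\big).
\]
\end{enumerate}
\end{theorem}

For $Z=X$ the prefactor is $A_d$, whatever the value of $\gamma$. The proof does not use \eqref{eq:FB}, so the value $A_1=1$ is an independent check.

\begin{remark}\label{rem:class}
Part (i) applies to the fields of \cite{BOW}, where we understand the logarithm of the torus distance to be smoothed away from the diagonal. Indeed, let $h\in H^{d+\delta}(\T^d\times\T^d)$ with $\delta>0$, and let $K$ be injective on $L^2_0$. Sobolev embedding gives the regularity required in (i). Moreover, $h$ maps $H^{-\alpha}$ to $H^{d+\delta-\alpha}$ for $0\le\alpha\le d$. The equation $G\rho=-h\rho$ therefore improves $\rho\in H^{-d}$ to $\rho\in L^2$ in finitely many steps, and $Z$ is non-degenerate.
\end{remark}

Neither regularity threshold can be lowered.

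\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] For every $\sigma\in(0,d/2)$ there are $\alpha<2d/\gamma^2$ and a non-degenerate $Z$ with $\sup_x\|h(x,\cdot)\|_{H^\sigma}<\infty$ such that $\P(M_Z<\eps)\ge\exp(-\eps^{-\alpha})$ for small $\eps$.
\item[(b)] There is a non-degenerate $Z$ with $h\in H^{3d/2}(\T^d\times\T^d)$ such that
\[
\liminf_{\eps\to0}\P(M_Z<\eps)\exp(C_Z\eps^{-2d/\gamma^2})=0.
\]
\end{enumerate}
\end{proposition}

Our second theorem concerns the Sinh--Gordon partition function
\[
\mathcal Z(t)=\int_\R\E\exp\big(-te^{\gamma c}M_X-te^{-\gamma c}M_{-X}\big)\,dc .
\]

\begin{theorem}\label{thm:shg}
For all $d\ge1$ and $\gamma\in(0,\sqrt{2d})$ there is $f\in(0,\infty)$ such that
\begin{equation}\label{eq:shg}
\mathcal Z(t)=\sqrt{2\pi D_d}\,\exp\big(-ft^{1/(1+\beta)}\big)\,(1+o(1)),\qquad t\to\infty .
\end{equation}
For even $d$ the error is $O(t^{-p})$ for every $p$. With $C'=\beta\,2^{-1/\beta}(f/(1+\beta))^{1+1/\beta}$ we have
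\begin{equation}\label{eq:prod}
\P\big(\sqrt{M_XM_{-X}}<\eps\big)\sim A_d\sqrt{1+\beta}\,\exp\big(-C'\eps^{-2d/\gamma^2}\big),\qquad\eps\to0 .
\end{equation}
In particular, for $d=2$ and $\gamma\in(0,2)$ there is $F_\gamma\in(0,\infty)$ such that the partition function of \cite{BOW} with coupling $\mu>0$ satisfies, for every $p$,
\[
\log Z_R=-F_\gamma\,\mu^{\frac2{\gamma Q}}R^2+\log\frac{\Gamma(1/4)^2}{2\sqrt\pi}+O(R^{-p}),\qquad Q=\frac2\gamma+\frac\gamma2 .
\]
\end{theorem}

Both theorems come from one finite-size expansion, Theorem \ref{thm:exp}. To prove it, we interpolate between the interacting field and a massive Gaussian field. Along the interpolation, we compare two tori of different sizes by coupling their Langevin dynamics. The comparison needs a substitute for a mass term. We obtain one by showing that, under the interacting measure, the chaos is close to a constant in $H^{-d/2}$.

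\subsection{Outlook}

We do not compute the constants in the exponents, except that \eqref{eq:FB} identifies $C_{1,\gamma}$. In particular, the formula for $F_\gamma$ predicted in \cite{Zam,FLZZ} is not proved here. By Theorem \ref{thm:shg} it is equivalent to a formula for $C'$. We also do not treat $\gamma=\sqrt{2d}$, where Lemma \ref{lem:lattice}(c) has no counterpart. Finally, for even $d$ one expects the error in \eqref{eq:shg} to be exponentially small in the side length. Our estimates give every power, but they do not give a mass gap.

\section{Finite-size expansion for exponential interactions}

\subsection{Preliminaries}

\subsubsection{Notations and convexity inequalities}

The letters $C,c_0,c_1,\dots$ denote positive constants, while $c$ is reserved for the zero mode. We use the following standard results.
\begin{enumerate}
\item[(P)] Marginals of log-concave functions are log-concave \cite{Pre}.
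\item[(BL)] If $\nu\propto e^{-H}$ on $\R^N$ with $H''>0$, and $\ell$ is linear, then $\Var_\nu\ell\le\int\sup_{u\ne0}\frac{\ell(u)^2}{H''(u,u)}\,d\nu$ \cite{BL}.
\item[(H)] If $\nu$ has mean $x_0$ and a log-concave density with respect to a centred Gaussian measure $\P$ on $\R^N$, then $\int F(x-x_0)\,d\nu\le\int F\,d\P$ for convex $F$ \cite{Har}.
\item[(DV)] The Donsker--Varadhan inequality $-\log\E e^{-V}\le\E_\Q V+\Ent(\Q,\P)$ holds for $\Q\ll\P$.
\end{enumerate}

\subsubsection{Gaussian multiplicative chaos}

We refer to \cite{Ber,BePo,Sha} for the basic theory. Let $(\xi_j)$ be an orthonormal basis of a Gaussian space containing $Z$, and put $Z_l(x)=\sum_{j\le l}\xi_j\E[\xi_jZ(x)]$. Then
\begin{equation}\label{eq:cond}
\E[M_Z(dx)\mid\xi_1,\dots,\xi_l]=e^{\gamma Z_l(x)-\frac{\gamma^2}2\E Z_l(x)^2}dx .
\end{equation}
Thus $\log M_Z$ is an almost sure limit of convex functions of finitely many Gaussian variables. We always apply (P) to continuum fields through this approximation. Write $\Lambda_Z(t)=-\log\E e^{-tM_Z}$.

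\begin{lemma}\label{lem:avg}
Let $W$ be $\log$-correlated, and let $Y$ be an independent continuous centred Gaussian field with $\int Y=0$. Then $\Lambda_{W+Y}\le\Lambda_W$. If $W$ is stationary, then also
\[
\Lambda_{W+Y}(t)\ge\Lambda_W\big(te^{-\frac{\gamma^2}2\int\E Y^2}\big).
\]
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality, since $\E[M_{W+Y}\mid W]=M_W$. By (P), the continuous functional $y\mapsto-\log\E\exp(-\int e^y\,dM_W)$ is convex on $C(\T^d)$. If $W$ is stationary, this functional is translation invariant. Averaging over translations then shows that it does not increase when $y$ is replaced by $\int y$. Apply this conditionally on $Y$ to $y=\log t+\gamma Y-\frac{\gamma^2}2\E Y^2$.
\end{proof}

Convexity in the logarithm of the coupling is also used in \cite{HZ}. The next lemma is the upper bound in \eqref{eq:BOW} for $X$, which is due to \cite{BOW}. We include a short proof.

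\begin{lemma}\label{lem:crude}
We have $\Lambda_X(t)\ge c_0t^{1/(1+\beta)}-C$.
\end{lemma}

\begin{proof}
Take a radial positive definite $\rho\in C_c^\infty(B(0,\frac12))$ with $\rho(0)=1$. Then $1/a(k)=\int_0^\infty r^{d-1}\hat\rho(rk)\,dr$. For an integer $N$, let $V$ have covariance $\int_0^{1/N}\rho(x/r)\frac{dr}r$, and let $W=V-\int V$. Comparing Fourier coefficients, $X=W+Y$ in law, with $Y$ as in Lemma \ref{lem:avg} and $\E Y^2\le\log N+C$.

Choose $N^d$ cubes of side $1/(2N)$ at mutual distance at least $1/(2N)$. Their $M_V$-masses, multiplied by $N^d$, are independent and positive, with a common law that does not depend on $N$. Hence $\P(M_V<c_1)\le e^{-c_1N^d}$ for some $c_1$. Also $M_W\ge e^{-\gamma\int V}M_V$ and $\Var\int V\le CN^{-d}$. Lemma \ref{lem:avg} now gives
\[
\E e^{-tM_X}\le\exp(-c_2tN^{-\gamma^2/2})+2\exp(-c_2N^d).
\]
Take $N^d\asymp t^{1/(1+\beta)}$.
\end{proof}

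\subsubsection{Lattice approximation}

For odd $n$ and $L\in\{1,3,5\}$ let $\Omega_{n,L}=(n^{-1}\Z/L\Z)^d$. For functions on this set we write
\[
\int u=n^{-d}\sum_xu(x),\qquad(u,v)=\int uv,\qquad\hat u(k)=L^{-d}\int u\,e^{-2\pi ik\cdot x}.
\]
Here $k\in(L^{-1}\Z/n\Z)^d$, and $|k|$ is the distance from $k$ to $n\Z^d$. Set $\|u\|_\sigma^2=\sum_k(1+|k|)^{2\sigma}|\hat u(k)|^2$. Let $\cL$ be the Fourier multiplier with symbol
\[
a_n(k)=\omega_d\Big(\frac{n^2}{\pi^2}\sum_{i=1}^d\sin^2\frac{\pi k_i}n\Big)^{d/2}.
\]
Uniformly in $n$ and in real $k\notin n\Z^d$,
\begin{equation}\label{eq:symbol}
a_n(k)\asymp|k|^d,\qquad a_n(k)=\omega_d|k|^d\big(1+O(|k|^2/n^2)\big),\qquad|\partial^\alpha a_n(k)|\le C_\alpha|k|^{d-|\alpha|}.
\end{equation}
Define a zero-mean field $X_n$ on $\Omega_{n,1}$ by $\hat X_n(k)=\sqrt{a(k)/a_n(k)}\,\hat X(k)$ for $0<|k|_\infty<n/2$. Let $G_n$ be its covariance. Let $M_n(\cdot)$ be the measure with density $e^{\gamma X_n-\frac{\gamma^2}2G_n(0)}$, and let $M_n$ be its total mass.

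\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(a)] The sequence $\kappa_n=\exp(\frac{\gamma^2}2(G_n(0)-\log n))$ has a limit $\kappa_\infty\in(0,\infty)$.
\item[(b)] We have $M_n\to M_X$ in $L^1$, and $\sup_n\E M_n^{-p}<\infty$ for all $p>0$.
\item[(c)] There is $\delta\in(0,1)$ such that $\E\sup_xM_n(B(x,r))\le Cr^\delta$ for all $n$ and $r\ge1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over $0<|k|_\infty<n/2$, the quantity $\sum1/a(k)-\log n$ converges by comparison with an integral. The sum $\sum(1/a_n(k)-1/a(k))$ is a convergent Riemann sum for a function that is $O(|x|^{2-d})$. This proves (a).

Next, $G_n(x)=-\log(|x|\vee n^{-1})+O(1)$. Indeed, by \eqref{eq:symbol} the frequencies $|k|\lesssim1/|x|$ give the main term, and a smooth dyadic shell at $N\ge1/|x|$ gives $O((N|x|)^{-1})$ after summation by parts.

Extend $X_n$ to be constant on lattice cells. Kahane's inequality compares it with $X$ mollified at scale $1/n$ plus an independent Gaussian constant of bounded variance. The standard moment bounds \cite[Chapter 3]{BePo} then give uniformly bounded negative moments. For $1<p<2d/\gamma^2$ they also give
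\[
\E M_n(B(x,r))^p\le Cr^{d+(p-1)(d-\gamma^2p/2)} .
\]
Summing over a cover by $O(r^{-d})$ balls proves (c).

In particular the masses $M_n$ are uniformly integrable. The covariance kernels converge in $L^2$, and so does $\E[\xi X_n(\cdot)]$ for each $\xi$ in the Gaussian space. By \cite[Theorem 25]{Sha}, these three properties imply $M_n\to M_X$ in $L^1$.
\end{proof}

\subsection{The expansion}

Let $s$ be large, and put $R=s^{1/d}$ and $\kappa=(R/n)^{\gamma^2/2}$. We treat two potentials together:
\[
\text{(L)}\quad U_1(y)=\kappa e^{\gamma y}-\gamma y,\qquad\qquad\text{(S)}\quad U_1(y)=\kappa e^{\gamma y}+\kappa e^{-\gamma y}.
\]
For $\theta\in[0,1]$ let
\[
U_\theta(y)=\theta U_1(y)+\frac{1-\theta}2\Big(y^2-\log\frac nR\Big),\qquad
\Xi_n(s,\theta)=\int_\R\E\,e^{-s\int U_\theta(c+X_n)}\,dc .
\]
The corresponding Gibbs measure for $\vp=c+X_n$ is
\[
\nu(d\vp)\propto\exp\Big(-\tfrac12(\vp,\cL\vp)-s\int U_\theta(\vp)\Big)d\vp .
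\]
It is log-concave and translation invariant. We denote its expectation by $\av{\cdot}$, and set
\[
m(x)=\kappa e^{\gamma\vp(x)},\qquad\bar m=\av{m(x)}.
\]
Note that $\int m=\kappa_ns^\beta e^{\gamma c}M_n$. Under $\nu$ the field $X_n$ is centred by translation invariance, so (P) and (H) give
\begin{equation}\label{eq:dom}
\av{F(X_n)}\le\E F(X_n)\qquad\text{for convex }F.
\end{equation}

By Lemma \ref{lem:lattice}, the limit $\Xi(s,1)=\lim_n\Xi_n(s,1)$ exists and is continuous in $s$. It equals
\begin{equation}\label{eq:limits}
\gamma^{-1}\Gamma(s)(\kappa_\infty s^{1+\beta})^{-s}\,\E M_X^{-s}\quad\text{in (L)},\qquad\mathcal Z(\kappa_\infty s^{1+\beta})\quad\text{in (S)}.
\end{equation}
We write $\err(s)$ for a quantity that is $O(s^{-1/2+\eta})$ for every $\eta>0$ when $d$ is odd, and $O(s^{-p})$ for every $p$ when $d$ is even.

\begin{theorem}\label{thm:exp}
In each of the two models there is $f_*\in\R$ such that
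\[
\log\Xi(s,1)=-f_*s+\tfrac12\log(2\pi D_d)+\err(s).
\]
\end{theorem}

We first deduce this from the following comparison, which is proved in the next subsection.

\begin{proposition}\label{prop:compare}
Let $L\in\{3,5\}$. Uniformly in $\theta\in(0,1)$ and $n\ge n_0(s)$,
\[
\big|\partial_\theta\log\Xi_n(s,\theta)-L^{-d}\partial_\theta\log\Xi_{Ln}(L^ds,\theta)\big|\le\theta^{-1/2}\err(s).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
At $\theta=0$ the integral is Gaussian:
\[
\Xi_n(s,0)=\sqrt{2\pi/s}\;(n/R)^{s/2}\prod_{k\ne0}(1+s/a_n(k))^{-1/2}.
\]
By Lemma \ref{lem:lattice}(a), it has a limit $\Xi(s,0)$ with
\[
\log\Xi(s,0)=\tfrac12\log\tfrac{2\pi}s-\tfrac s{2d}\log s-\tfrac12S(s)+\text{const}\cdot s,\qquad
S(s)=\sum_{k\ne0}\Big[\log\Big(1+\frac s{a(k)}\Big)-\frac s{a(k)}\Big].
\]
Mellin inversion gives
\[
S(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=3/2}\frac{\pi\,s^z\zeta_a(z)}{z\sin\pi z}\,dz .
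\]
The function $\zeta_a$ grows polynomially in vertical strips. Its only pole is at $z=1$, with residue $1/d$. Also $\zeta_a(0)=-1$, and $\zeta_a(z)=0$ when $dz$ is a negative even integer. Moving the contour to the left therefore yields
\[
S(s)=-\tfrac sd\log s+\text{const}\cdot s-\log s+\zeta_a'(0)+\err(s).
\]
Hence $\log\Xi(s,0)=\text{const}\cdot s+\frac12\log(2\pi D_d)+\err(s)$.

Now let $\phi(s)=s^{-1}\log(\Xi(s,1)/\Xi(s,0))$. Integrating Proposition \ref{prop:compare} in $\theta$ and letting $n\to\infty$ gives $\phi(s)-\phi(L^ds)=s^{-1}\err(s)$ for $L=3,5$. So $\phi_\infty(s)=\lim_j\phi(3^{dj}s)$ exists, is continuous, and differs from $\phi(s)$ by $s^{-1}\err(s)$. It is invariant under multiplication of $s$ by $3^d$ and by $5^d$. Since $\log3/\log5$ is irrational, it is constant.
\end{proof}

\subsection{Comparison of two tori: proof of Proposition \ref{prop:compare}}

For a random or deterministic quantity $Y$, we write $Y\prec y$ if
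\[
\|Y\|_{L^p}\le s^\eta y\qquad\text{for all }p\ge1,\ \eta>0\text{ and }s\ge s_0(p,\eta).
\]
The bound is required to be uniform in $\theta$, in $n\ge n_0(s)$, and in any frequency $k$ that appears. The threshold $n_0(s)\ge s$ comes from Lemma \ref{lem:apriori}. The proof uses Lemmas \ref{lem:apriori}, \ref{lem:coercive} and \ref{lem:calculus}, which are proved afterwards.

\begin{proof}
\emph{Step 1: the coupling.} We have $a_{Ln}(k)=L^da_n(k/L)$, and the ratio $n/R$ is the same for the parameters $(n,s)$ and $(Ln,L^ds)$. After dilation by $L$, the second Gibbs measure is thus a measure $\nu'$ on fields $\vp'$ on $\Omega_{n,L}$, given by the same formula as $\nu$. Quantities built from $\vp'$ carry a prime. We have to bound
\begin{equation}\label{eq:goal}
s\,\big|\E\,\partial_\theta U_\theta(\vp(0))-\E\,\partial_\theta U_\theta(\vp'(0))\big|,\qquad\vp\sim\nu,\quad\vp'\sim\nu'.
\end{equation}
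Extend $\vp$ periodically to $\Omega_{n,L}$. This extension commutes with $\cL$. Put $v=\vp-\vp'$. We claim that there is a coupling for which
\begin{equation}\label{eq:coupling}
\E\Big[v(x)\big(\cL v+sU_\theta'(\vp)-sU_\theta'(\vp')\big)(x)\Big]=0\qquad\text{for all lattice points }x\in[0,1)^d.
\end{equation}

We use the synchronous coupling of Funaki and Spohn \cite{FS}; see \cite{BV} for related weighted estimates for exponential interactions with a mass. Each of $\nu,\nu'$ is invariant for the finite-dimensional diffusion
\[
d\vp_t=-(\cL\vp_t+sU_\theta'(\vp_t))\,dt+\sqrt{2n^d}\,dB_t
\]
on its own torus. Start both in equilibrium and use the same Brownian motions on $[0,1)^d$. At such sites $v_t(x)$ is differentiable in $t$, and the expression inside the expectation in \eqref{eq:coupling} is $-\frac12\partial_tv_t(x)^2$. So \eqref{eq:coupling} holds up to $O(1/T)$ for the joint law averaged over $t\in[0,T]$. These averaged laws have fixed marginals, under which $\vp$ and $U_\theta'(\vp)$ have all moments. Any limit point as $T\to\infty$ therefore satisfies \eqref{eq:coupling}.

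\emph{Step 2: a local energy inequality.} Choose smooth functions $0\le w_j\le1$, $j\ge0$, supported in $[\frac14,\frac34]^d$ and equal to $1$ on $[\frac38,\frac58]^d$. We require that $w_{j+1}=1$ within distance $c_04^{-j}$ of the support of $w_j$, and that $\|w_j\|_{C^l}\le C_l4^{jl}$. Set $u_j=w_jv$ and
\begin{gather*}
E_j=\E\Big[(u_j,\cL u_j)+s\int w_j^2\,v\,\big(U_\theta'(\vp)-U_\theta'(\vp')\big)\Big],\\
b_j^2=\sup_k\E|\hat u_j(k)|^2,\qquad b^2=\sup_k\E|\hat v(k)|^2 .
\end{gather*}
Both terms in $E_j$ are non-negative. Multiplying \eqref{eq:coupling} by $w_j^2$ and summing gives
\[
E_j=\E\big(u_j,[\cL,w_j]u_{j+1}\big)-\E\big(u_j,w_j\cL(1-w_{j+1})v\big).
\]
We use Lemma \ref{lem:calculus} and the identity $u_j=w_ju_{j+1}$. They bound the first term by $C^{j+1}\E\|u_{j+1}\|^2_{(d-1)/2}$, and the second by $C^{j+1}\E[\|u_j\|_{-d}\|v\|_{-d}]$. Splitting the first norm at any frequency $N\ge1$, we get
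\begin{equation}\label{eq:cacc}
E_j\le C^{j+1}\big(N^{-1}E_{j+1}+N^{2d-1}b_{j+1}^2+b\,b_j\big).
\end{equation}
For even $d$ the operator $\cL$ has range $O(1/n)$. The term $b\,b_j$ is then absent once $n$ is large in terms of $j$.

We first extract a rough bound that is uniform in $n$. By \eqref{eq:dom} and Lemma \ref{lem:apriori}, $\hat v(k)\prec1$. Since $\sum_k|\hat w_j(k)|\le C^{j+1}$, we have $b_j\le C^{j+1}b$, and $\hat u_j(k)\prec1$ for fixed $j$. Thus, for some $C_1\ge1$,
\[
E_j\le C_1^{j+1}(N^{-1}E_{j+1}+N^{2d-1}b^2).
\]
Take $C_2=C_1^{2d}$ and $N=2C_2C_1^{j+1}$. Then $E_j\le(2C_2)^{-1}E_{j+1}+CC_2^jb^2$. On a fixed lattice $\sup_jE_j<\infty$, so we may iterate indefinitely. This gives $E_j\le CC_2^jb^2$, and hence $E_j\prec1$ for each fixed $j$.

\emph{Step 3: improving the bound.} Since $m=e^{\gamma v}m'$, we have $v(m-m')\ge\gamma(v_+^2m'+v_-^2m)$. It follows that $E_j\ge\E\,\mathcal Q(u_j)$, where
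\begin{equation}\label{eq:Q}
\mathcal Q(u)=(u,\cL u)+s\int\big[\theta\gamma^2(u_+^2m'+u_-^2m)+(1-\theta)u^2\big].
\end{equation}
Lemma \ref{lem:coercive} gives $|\hat u_j(k)|^2\le\Delta_k^2\mathcal Q(u_j)$ with $\Delta_k\prec s^{-1/2}$. Fix $0<\eta<1/(2d)$. The event $\Delta_k^2>s^{\eta-1}$ has probability smaller than any power of $s^{-1}$, and on it we use $\hat u_j(k)\prec1$. For fixed $j$ and $p$ this yields
\[
b_j^2\le s^{\eta-1}E_j+O(s^{-2p}).
\]
Insert this in \eqref{eq:cacc} with $N=s^{1/(2d)}$, and apply Young's inequality to $b\,b_j$. We obtain
\[
E_j\le C_{j,p,\eta}\big(s^{\eta-\frac1{2d}}E_{j+1}+s^{\eta-1}b^2+s^{1-p}\big).
\]
Iterate a large fixed number of times and finish with the rough bound of Step 2. For every $p$,
\begin{equation}\label{eq:E0}
E_0\prec s^{-1}b^2+s^{-p},\qquad b_0\prec s^{-1}b+s^{-p}.
\end{equation}
For even $d$ the terms containing $b$ are absent.

Both marginals are translation invariant, so $\E v(x)$ does not depend on $x$. Therefore $|\E v|\le Cb_0\prec s^{-1}$. The variance bound in Lemma \ref{lem:coercive} now improves $b\prec1$ to $b\prec s^{-1/2}$. Using \eqref{eq:E0} again,
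\begin{equation}\label{eq:final}
E_0\prec s^{-2},\qquad b_0\prec s^{-3/2}.
\end{equation}

\emph{Step 4: the observables.} By linearity, and by the symmetry $\vp\mapsto-\vp$ in (S), it suffices in \eqref{eq:goal} to compare the means of $\vp$, $m$ and $\vp^2$. The means of $\vp$ differ by at most $Cb_0$. Next, $(m-m')^2\le\gamma v(m-m')(m+m')$, so Cauchy--Schwarz and Lemma \ref{lem:apriori} give
\[
|\bar m-\bar m'|\le C\,\E\int w_0|m-m'|\le C\Big(\frac{E_0(\bar m+\bar m')}{s\theta}\Big)^{1/2}\prec\Big(\frac{E_0}{s\theta}\Big)^{1/2}.
\]
For $k\ne0$, Lemma \ref{lem:coercive} and \eqref{eq:dom} give $\E|\hat\vp(k)+\hat\vp'(k)|^2\prec\min(s^{-1},|k|^{-d})$. Treating the zero mode separately, we get
\begin{align*}
|\E\vp(0)^2-\E\vp'(0)^2|&\le C\,|\E(u_0,\vp+\vp')|\\
&\prec b_0+E_0^{1/2}\Big(\sum_{k\ne0}|k|^{-d}\min(s^{-1},|k|^{-d})\Big)^{1/2}\prec b_0+(E_0/s)^{1/2}.
\end{align*}
So \eqref{eq:goal} is $\prec\theta^{-1/2}(sb_0+(sE_0)^{1/2})$. The claim follows from \eqref{eq:final} for odd $d$, and from \eqref{eq:E0} for even $d$.
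\end{proof}

\subsubsection{Estimates}

We say that $\theta$ is \emph{close to one} if $1-\theta\le2(\log s)^{-2}$.

\begin{lemma}\label{lem:apriori}
We have $c\prec1$ and $\bar m\prec1$. If $\theta$ is close to one, then also $\int m\prec1$, $1/\bar m\prec1$ and $\av{e^{2\gamma c}}\le s^C$.
\end{lemma}

\begin{proof}
Integration by parts in $c$ for (L), and symmetry for (S), give
\begin{equation}\label{eq:ward}
(1-\theta)\av c=\theta\gamma(1-\bar m)\quad\text{in (L)},\qquad\av c=0\quad\text{in (S)}.
\end{equation}
Suppose first that $\theta\le\frac12$. Apply (H) to the Gaussian field with covariance $(\cL+s/2)^{-1}$, whose pointwise variance is $\log(n/R)+O(1)$. This gives $c-\av c\prec1$ and $\bar m\le Ce^{\gamma\av c}$. By \eqref{eq:ward} we have $\av c\le\gamma$. Hence $\bar m\le C$, and then \eqref{eq:ward} gives $|\av c|\le C$.

Now let $\theta\ge\frac12$. Put $\tau=s(1-\theta)$ and $J=\int X_n^2-\log(n/R)$. The quadratic part of $s\int U_\theta$ is $\frac\tau2(c^2+J)$. We have $\E J=O(\log s)$ and
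\[
\log\E e^{-\tau J}=-\tau\E J+\frac12\sum_{k\ne0}\Big[\frac{2\tau}{a_n(k)}-\log\Big(1+\frac{2\tau}{a_n(k)}\Big)\Big]\le C\tau\log s .
\]
As in \cite{BOW}, we bound the partition function from below by a Gaussian change of measure. Restrict to $|c|\le\frac12$ and use (DV), giving the non-zero modes the variances $(a_n(k)+s)^{-1}$. The entropy and the mean of $s\int U_\theta$ are both $O(s)$, so $\Xi_n(s,\theta)\ge e^{-Cs}$.

For the upper bound let $\Psi_n(c)=(\E\exp(-\frac12\kappa_ns^{1+\beta}e^{\gamma|c|}M_n))^{1/2}$. By Cauchy--Schwarz,
\[
\E\exp\Big(\frac s4\int m-s\int U_\theta\Big)\le e^{C\tau\log s}\times
\begin{cases}
e^{s\gamma c}\,\Psi_n(c)&\text{in (L), if }c\ge0,\\
e^{-s\gamma|c|/2}&\text{in (L), if }c<0,\\
\Psi_n(c)&\text{in (S)}.
\end{cases}
\]
By Lemma \ref{lem:crude}, $\lim_n\Psi_n(c)\le C\exp(-2c_1se^{\gamma|c|/(1+\beta)})$ for some $c_1>0$. The negative moments in Lemma \ref{lem:lattice}(b) justify dominated convergence in $c$. So for large $s$ we can choose $n_0(s)$ such that
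\[
\int e^{2s\gamma|c|}\Psi_n(c)\,dc\le e^{Cs},\qquad\int\Psi_n(c)\,dc\le e^{-c_1s}\qquad\text{for }n\ge n_0(s).
\]
The first bound gives $\av{\exp(\frac s4(\gamma|c|+\int m))}\le e^{Cs\log s}$. By Jensen's inequality,
\[
\Big\langle\exp\Big(2\gamma|c|+2\int m\Big)\Big\rangle\le s^C .
\]
This proves all the claims except the lower bound on $\bar m$. It also shows that $|\av c|\le C\log s$.

Let $\theta$ be close to one. In (L), \eqref{eq:ward} now gives $\bar m=1+O(1/\log s)$. In (S), let $F(y)$ be the value of $\log\Xi_n(s,\theta)$ when $\kappa$ is replaced by $e^y\kappa$. This function is concave by (P), and $F'(0)=-2s\theta\bar m$. Since $\tau\log s=o(s)$, the second integral bound above gives $F(0)\le-c_1s+o(s)$. At $y_0=-(1+\beta)\log s$, restricting to $|c|\le\frac12$ and using Jensen's inequality gives $F(y_0)\ge-C-C\tau\log s$. By concavity,
\[
2s\theta\bar m|y_0|\ge F(y_0)-F(0)\ge c_1s/2 .
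\]
Thus $1/\bar m\le C\log s$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\theta$ be close to one. Then $(\int m)^{-1}\prec1$. Moreover, uniformly over deterministic functions with $|\chi|\le1$,
\[
\|\chi\,(m-\bar m)\|_{-d/2}\prec s^{-1/2}.
\]
This holds also for the periodic extension of $m$ to $\Omega_{n,L}$, with $\chi$ defined on $\Omega_{n,L}$.
\end{lemma}

\begin{proof}
By (P), the map $y\mapsto\log\av{\exp(-s\theta\int(e^y-1)m)}$ is concave in the function $y$. It therefore lies below its tangent at $0$, which is $-s\theta\bar m\int y$. Equivalently,
\begin{equation}\label{eq:gamma}
\Big\langle\exp\Big(-s\theta\int\psi m\Big)\Big\rangle\le\exp\Big(-s\theta\bar m\int\log(1+\psi)\Big)\qquad\text{for all functions }\psi>-1.
\end{equation}
Take $\psi$ equal to a constant $\lambda>0$ and integrate against $\lambda^{p-1}d\lambda$. This gives
\[
\Big\langle\Big(s\theta\int m\Big)^{-p}\Big\rangle\le\frac{\Gamma(s\theta\bar m-p)}{\Gamma(s\theta\bar m)},
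\]
and the first claim follows from Lemma \ref{lem:apriori}.

Next take $\psi=\pm(s\theta\bar m)^{-1/2}\chi$ with $\chi$ real, and use $\psi-\log(1+\psi)\le\psi^2$. We get
\[
\Big\langle\exp\Big(\pm\sqrt{s\theta/\bar m}\int\chi(m-\bar m)\Big)\Big\rangle\le e .
\]
Hence $\int\chi(m-\bar m)\prec s^{-1/2}$. This extends to complex $\chi$, and to $\Omega_{n,L}$ by summing over unit cubes. For dyadic $N\le Cn$ it follows that
\[
B_N:=N^{-d}\sum_{|k|\le N}\big|\big(\chi(m-\bar m)\big)^{\wedge}(k)\big|^2\prec s^{-1}.
\]
The squared norm in the statement is at most $C\sum_NB_N$. It remains to show that only $O(\log s)$ scales matter.

Bound the sharp frequency cutoff by a multiple of a Fej\'er multiplier of order $2N$. The positivity and decay of the Fej\'er kernel give
\[
B_N\le C\Big(\int m\Big)\sup_x\int_{B(x,1/N)}m+CN^{-d}\bar m^2 .
\]
The supremum equals $\kappa_ns^\beta e^{\gamma c}\sup_xM_n(B(x,1/N))$, and the last factor is a convex function of $X_n$. By Cauchy--Schwarz, \eqref{eq:dom}, and Lemmas \ref{lem:lattice}(c) and \ref{lem:apriori}, we have $\av{B_N^{1/2}}\le s^CN^{-\delta/2}$. Consequently
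\[
\av{B_N^p}\le\av{B_N^{1/2}}^{1/2}\av{B_N^{2p-1/2}}^{1/2}\le s^CN^{-\delta/4}.
\]
For a large constant $C_p$, the scales $N>s^{C_p}$ thus contribute at most $s^{-1}$ in $L^p$.
\end{proof}

The next lemma shows that the functional \eqref{eq:Q} controls each Fourier coefficient almost as well as a mass term $s\int u^2$ would.

\begin{lemma}\label{lem:coercive}
For any coupling of $\vp$ and $\vp'$ there are random variables $\Delta_k\prec s^{-1/2}$ such that
\[
|\hat u(k)|\le\Delta_k\,\mathcal Q(u)^{1/2}\qquad\text{simultaneously for all }u:\Omega_{n,L}\to\R.
\]
Moreover, $\Var\hat\vp(k)+\Var\hat\vp'(k)\prec s^{-1}$.
\end{lemma}

\begin{proof}
If $1-\theta\ge(\log s)^{-2}$, the last term of \eqref{eq:Q} allows $\Delta_k=s^{-1/2}\log s$. Otherwise $\theta$ is close to one for both parameters $s$ and $L^ds$, so Lemmas \ref{lem:apriori} and \ref{lem:flat} apply to both $m$ and $m'$. We have
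\[
\int u_+m'\le C\Big(s^{-1}\mathcal Q(u)\int m'\Big)^{1/2},\qquad\|u-\hat u(0)\|_{d/2}\le C\mathcal Q(u)^{1/2}.
\]
The zero mode satisfies
\[
\hat u(0)\int m'=\int um'-\int(u-\hat u(0))(m'-\bar m')\le\int u_+m'+C\|m'-\bar m'\|_{-d/2}\,\mathcal Q(u)^{1/2}.
\]
The same argument with $u_-$ and $m$ bounds $-\hat u(0)$. This defines $\Delta_0\prec s^{-1/2}$, and shows that $\|u\|_{d/2}\le C(1+\Delta_0)\mathcal Q(u)^{1/2}$.

For $0\le\chi\le1$ we have in the same way
\[
\bar m'\int\chi u\le\int u_+m'+C\|\chi(m'-\bar m')\|_{-d/2}\|u\|_{d/2},
\]
and an analogous bound for $-\bar m\int\chi u$. To obtain $\Delta_k$, apply these bounds to the positive and negative parts of $\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$.

The argument also applies with $L=1$ and $m'=m$. In that case the Hessian of the Hamiltonian of $\nu$ dominates $\mathcal Q$, so (BL) gives $\Var\hat\vp(k)\le2\av{\Delta_k^2}\prec s^{-1}$. The bound for $\vp'$ is the same statement for the parameters $(Ln,L^ds)$.
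\end{proof}

\begin{lemma}\label{lem:calculus}
Uniformly in $n$, $j$ and $|\sigma|\le d$, we have $\sum_k|\hat w_j(k)|\le C^{j+1}$ and $\|w_ju\|_\sigma\le C^{j+1}\|u\|_\sigma$. Moreover,
\[
\|[\cL,w_j]u\|_{-(d-1)/2}\le C^{j+1}\|u\|_{(d-1)/2},\qquad\|w_j\cL(1-w_{j+1})u\|_d\le C^{j+1}\|u\|_{-d}.
\]
\end{lemma}

\begin{proof}
For every $l$, the lattice Fourier coefficients satisfy $|\hat w_j(k)|\le C_l^{j+1}(1+|k|)^{-l}$. By \eqref{eq:symbol},
\[
|a_n(k)-a_n(k')|\le C(1+|k-k'|)^d(1+|k'|)^{d-1}.
\]
The first three bounds follow from these estimates and Young's convolution inequality.

For the last bound, let $\ell$ be the convolution kernel of $\cL$ and put $q(x)=\sum_i\sin^2(\pi x_i/L)$. Multiplication by $q$ acts on Fourier coefficients as a second difference. So by \eqref{eq:symbol} the coefficients of $q^{2d}\ell$ are $O((1+|k|)^{-3d})$.

In $w_j\cL(1-w_{j+1})$ we may replace $\ell$ by $\chi_j\ell$, where $\chi_j$ is smooth, vanishes for $|x|\le c_04^{-j}/2$, and equals $1$ for $|x|\ge c_04^{-j}$. Writing $\chi_j\ell=(\chi_jq^{-2d})(q^{2d}\ell)$ shows that its coefficients are at most $C^{j+1}(1+|k|)^{-3d}$. The claim follows.
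\end{proof}

\section{Small deviations of Gaussian multiplicative chaos}

\subsection{Exact asymptotics: proof of Theorem \ref{thm:sd}(ii)}

By (P), the function $x\mapsto\P(M_Z\le e^x)$ is log-concave. In view of Lemma \ref{lem:taub} below, it is enough to find the asymptotics of the negative moments.

Theorem \ref{thm:exp} for (L), together with \eqref{eq:limits} and Stirling's formula, gives
\[
\E M_X^{-s}\sim\gamma\sqrt{D_ds}\;s^{\beta s}e^{\text{const}\cdot s}.
\]
Since $\gamma\sqrt{D_d/(2\pi\beta)}=A_d$, there is $C_{d,\gamma}\in(0,\infty)$ such that
\begin{equation}\label{eq:moments}
\E M_X^{-s}\sim A_d\,\Gamma(1+\beta s)\,C_{d,\gamma}^{-\beta s},\qquad s\to\infty .
\end{equation}

Now let $Z$ be as in (ii). The operator $B=G^{-1/2}hG^{-1/2}$ has a kernel in $H^{\sigma-d}$, and $\sigma-d>d/2$. It is therefore a product of two Hilbert--Schmidt operators, hence of trace class. The argument of Remark \ref{rem:class} shows that $I+B\ge0$ is injective, so it is invertible. By the Sobolev trace theorem, $z=G^{-1/2}g$ belongs to $L_0^2$.

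Write $X=G^{1/2}\xi$ with $\xi$ a white noise, and let $T=I-(I+B)^{-1}$. The law of $Z-g$ has density $\Phi_0e^{q(\xi)}$ with respect to the law of $X$, where
\[
\Phi_0=\det(I+B)^{-1/2}e^{-\frac12(g,K^{-1}g)},\qquad q(\xi)=\tfrac12(\xi,T\xi)-\big((I+B)^{-1}z,\xi\big).
\]
The mass $M_X$ is a measurable function of $X$. By the definition through mollification, the same function evaluated at $Z-g$ equals $e^{\gamma^2\bar h/2}M_Z$. With $\P_s\propto M_X^{-s}\,\P$, we obtain
\[
\E M_Z^{-s}=\Phi_0\,e^{s\gamma^2\bar h/2}\,\E[M_X^{-s}]\;\E_{\P_s}e^{q(\xi)}.
\]
We show that the last factor tends to $1$.

In (L) with $\theta=1$, integrating out $c$ produces the tilt $M_n^{-s}$. This converges to $M_X^{-s}$ in $L^1$. So \eqref{eq:dom}, Lemma \ref{lem:coercive} and Fatou's lemma give, for large $s$,
\[
\E_{\P_s}|\hat\xi(k)|^2\le\min\big(1,a(k)s^{-1/2}\big).
\]
By translation invariance, the covariance of $\xi$ under $\P_s$ is diagonal in the Fourier basis. As $|T|$ is of trace class, dominated convergence shows that $\E_{\P_s}|q(\xi)|\to0$.

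Replacing $T$ by its positive part gives a convex function $q_+\ge q$. Since $\|T_+\|<1$, we have $\E e^{pq_+}<\infty$ for some $p>1$. Inequality \eqref{eq:dom} passes to $\P_s$ by Fatou's lemma, first for functions of finitely many modes and then for $e^{pq_+}$. Thus $\sup_s\E_{\P_s}e^{pq}<\infty$, and $\E_{\P_s}e^q\to1$ by uniform integrability. We conclude that
\begin{equation}\label{eq:momentsZ}
\E M_Z^{-s}\sim A_d\Phi_0\,\Gamma(1+\beta s)\,C_Z^{-\beta s},
\end{equation}
and the following lemma completes the proof. \qed

\begin{lemma}\label{lem:taub}
Let $Y>0$ be a random variable such that $x\mapsto\P(Y\le e^x)$ is log-concave. Suppose that $\E Y^{-s}\sim A\,\Gamma(1+\beta s)C^{-\beta s}$ as $s\to\infty$, with $A,C>0$. Then $\P(Y<\eps)\sim A\exp(-C\eps^{-1/\beta})$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The variable $V=CY^{-1/\beta}$ satisfies $\E V^t\sim A\,\Gamma(1+t)$. The function
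\[
p_t(x)=te^{tx}\,\P(V\ge e^x)/\E V^t
\]
is a log-concave probability density. Under $p_t$, the moment generating function of $\sqrt t\,(x-\log t)$ at $u\in\R$ is
\[
t^{-u\sqrt t}\,\frac t{t+u\sqrt t}\,\frac{\E V^{t+u\sqrt t}}{\E V^t}\longrightarrow e^{u^2/2}.
\]
Log-concave densities that converge weakly to a continuous density converge uniformly \cite[Proposition 2]{CS}. Hence $p_t(\log t)\sim\sqrt{t/2\pi}$. By Stirling's formula this says that $\P(V\ge t)\sim Ae^{-t}$. The same asymptotics for $\P(V>t)$ follow by monotonicity.
\end{proof}

\subsection{Logarithmic asymptotics: proof of Theorem \ref{thm:sd}(i)}

De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} states that $-\log\P(M_Z<\eps)\sim C\eps^{-1/\beta}$ if and only if
\[
\Lambda_Z(t)\sim(1+\beta)(C/\beta)^{\beta/(1+\beta)}t^{1/(1+\beta)}.
\]
Part (ii) covers $X$. It therefore suffices to prove that $\Lambda_Z(t)\sim\Lambda_X(\lambda t)$, where $\lambda=e^{-\gamma^2\bar h/2}$. The laws of $Z$ and $X$ may now be mutually singular, so we compare both with a third field.

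Let $\delta=\sigma-d/2$ and $N\asymp(\log t)^{2/\delta}$. Let $P$ be the Fourier multiplier $\chi(k/N)$, where $0\le\chi\le1$ is smooth, even, compactly supported and equal to $1$ on the unit ball. Let $W$ and $V$ be independent fields with covariances $(I-P^2)G$ and $PKP$. The field $W$ is stationary, and $V$ is a linear function of a standard Gaussian vector $\zeta$ of dimension $O(N^d)$. With $v_N=\operatorname{Tr}(P^2G)$ we have, uniformly in $x$,
\begin{equation}\label{eq:varV}
\E V(x)^2=v_N+h(x,x)+o(1).
\end{equation}
Put $t'=\lambda te^{-\gamma^2v_N/2}$. We claim that for every $\eta>0$ and all large $t$,
\begin{equation}\label{eq:sandwich}
\Lambda_W(e^{-\eta}t')\le\Lambda_Z(t)\le\Lambda_W(e^\eta t')+CN^d\log t .
\end{equation}
The claim applies also to $X$, with the same field $W$. It then places $\Lambda_Z(t)$ between $\Lambda_X(e^{-2\eta}\lambda t)$ and $\Lambda_X(e^{2\eta}\lambda t)$, up to an additive power of $\log t$. So (i) follows from \eqref{eq:sandwich}.

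\emph{A coupling, and the lower bound in \eqref{eq:sandwich}.} Let $r=h-PhP$, so that $(u,ru)=((I-P)u,h(I+P)u)$. Define an operator $H\ge0$ by
\[
(u,Hu)=N^\delta\|(I-P)u\|_{H^{-\sigma}}^2+N^{-\delta}\|h(I+P)u\|_{H^\sigma}^2 .
\]
Then $-H\le r\le H$ and $H1=0$. The hypothesis on $h$ gives $\sup_xH(x,x)\le CN^{-\delta}$. By Sobolev embedding and symmetry, $h$ is H\"older continuous. After decreasing $\sigma$ slightly at the outset, interpolation shows that $x\mapsto h(x,\cdot)\in H^\sigma$ is H\"older continuous, and hence so is the kernel of $H$.

Let $Y$ and $Y'$ be continuous zero-mean fields with covariances $H-r\le2H$ and $H$. Take $Y$ independent of $Z$, and $Y'$ independent of $(W,V)$. Then $Z+Y$ and $W+V+Y'$ have the same law. The two parts of Lemma \ref{lem:avg}, together with \eqref{eq:varV}, give the lower bound.

We now realise all these fields on one Gaussian space in such a way that $Z+Y=W+V+Y'$. The field $Z'=W+V$ then satisfies
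\begin{equation}\label{eq:close}
\sup_x\E(Z(x)-Z'(x))^2\le CN^{-\delta}\le C(\log t)^{-2}.
\end{equation}

\emph{The upper bound in \eqref{eq:sandwich}.} Consider the probability measure
\[
\Q\propto\exp\big(-e^\eta t'M_W-\tfrac{t-1}2|\zeta|^2\big)\,\P .
\]
Its density is bounded and log-concave. It is centred, by translation invariance of $W$ and symmetry of $\zeta$. Moreover,
\begin{equation}\label{eq:ent}
\Ent(\Q,\P)\le\Lambda_W(e^\eta t')-e^\eta t'\,\E_\Q M_W+CN^d\log t .
\end{equation}
Let $\varrho$ and $\varrho'$ be the densities of the measures $\E_\Q M_Z(dx)$ and $\E_\Q M_{Z'}(dx)$. By stationarity and \eqref{eq:varV},
\[
\varrho'(x)=(1+o(1))\,e^{-\frac{\gamma^2}2(v_N+h(x,x))}\,\E_\Q M_W .
\]

To pass from $\varrho'$ to $\varrho$, define $\psi(\xi)=\frac12\E\xi^2-\log\E_\Q e^\xi$ for $\xi$ in the Gaussian space. By the Cameron--Martin formula and (P), $\psi$ is convex. It vanishes to first order at $0$, so $\psi\ge0$. Its Hessian is at most $I$, so
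\[
0\le\psi(\xi-\nabla\psi(\xi))\le\psi(\xi)-\tfrac12|\nabla\psi(\xi)|^2 .
\]
Thus $\sqrt{2\psi}$ is $1$-Lipschitz. By \eqref{eq:cond} and bounded martingale convergence for the density of $\Q$, the functions $e^{-\psi(\gamma Z_l(x))}$ converge to $\varrho$ in $L^1(\T^d)$. The same holds for $Z'$ and $\varrho'$. Hence \eqref{eq:close} gives, almost everywhere,
\[
\big|\sqrt{-2\log\varrho}-\sqrt{-2\log\varrho'}\big|\le C/\log t .
\]
Considering separately the points where $\varrho\ge1/t$, we get $\varrho\le(1+o(1))\varrho'+1/t$ uniformly.

By non-degeneracy and the Hahn--Banach theorem, the functions $Ku$ with $u$ smooth are dense among the continuous functions of mean zero. Fix $u$ with $\gamma\|Ku-g\|_\infty\le\eta/2$. Let $\Q'$ be the translate of $\Q$ by the Cameron--Martin vector $(Z,u)$. This translation adds $Ku$ to $Z$. Since $\Q$ is centred, it adds the constant $\frac12(u,Ku)$ to the entropy. For large $t$,
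\[
t\,\E_{\Q'}M_Z=t\int e^{\gamma Ku}\varrho\le e^\eta t'\,\E_\Q M_W+C .
\]
The upper bound follows from (DV) and \eqref{eq:ent}. \qed

\subsection{Optimality: proof of Proposition \ref{prop:sharp}}

(a) Take $0<\delta<d/2-\sigma$. Let $\epsilon_k=\epsilon_{-k}$ be Bernoulli variables with means $|k|^{-\delta}$, independent for distinct pairs $\{k,-k\}$. Consider the stationary covariance with $\hat K(k)=\epsilon_k|k|^\delta/a(k)$ for $k\ne0$.

The coefficients $\hat h(k)$ are centred and $O(|k|^{\delta-d})$, so $h(x,\cdot)\in H^\sigma$. By Hoeffding's inequality and a union bound over a fine grid, the $j$th dyadic block of $h$ is almost surely $O(\sqrt j\,2^{j(\delta-d/2)})$ in supremum norm. In particular $h$ is continuous. Almost surely, only $O(N^{d-\delta})$ frequencies $|k|\le N$ have $\epsilon_k=1$. Fix a realisation with these properties.

For dyadic $N$, the modes $|k|\le N$ of the field have total variance $\log N+O(1)$. Require each of the standard Gaussian variables generating them to be at most $N^{-d}$ in modulus. This event has probability at least $\exp(-CN^{d-\delta}\log N)$. On it, these modes sum to a uniformly bounded function, so the conditional mean of $M_Z$ is at most $CN^{-\gamma^2/2}$. Markov's inequality gives the claim for any $\alpha>2(d-\delta)/\gamma^2$.

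To make the field non-degenerate, add an independent smooth stationary zero-mean field in which every non-zero frequency is present. Restricting its supremum to be bounded changes only the constants.

(b) Let $\hat h(k)=\tau_k/a(k)$ with $\tau_k=|k|^{-d}/\log(2+|k|)$. Then $h\in H^{3d/2}$ and $\sum\tau_k=\infty$. Let $Z^N$ be the field obtained by keeping only the terms $|k|\le N$ of $h$. Then $Z$ is the sum of $Z^N$ and an independent continuous zero-mean field. Integrate the Laplace transform bound of Lemma \ref{lem:avg} against $t^{s-1}dt$, and apply \eqref{eq:momentsZ} to $Z^N$. This gives
\[
\limsup_{s\to\infty}\frac{\E M_Z^{-s}}{\Gamma(1+\beta s)C_Z^{-\beta s}}\le A_d\prod_{0<|k|\le N}(1+\tau_k)^{-1/2}.
\]
The right-hand side tends to $0$ as $N\to\infty$. If the lower limit in (b) were positive, integrating the tail would make the left-hand side positive. \qed

\section{Massless Sinh--Gordon model on a torus}

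\subsection{The partition function}

In \cite{BOW}, the partition function $Z_R$ is defined by tilting the free field on $\R^2/(R\Z)^2$, with its zero mode distributed according to Lebesgue measure, by $\exp(-\mu\int(e^{\gamma\vp}+e^{-\gamma\vp}))$. The exponentials are renormalised at a length scale that does not depend on $R$. The scaling relation for GMC gives \cite[Section 4]{BOW}
\begin{equation}\label{eq:ZR}
Z_R=\mathcal Z\big(\lambda_\gamma\,\mu R^{2+\gamma^2/2}\big).
\end{equation}
Here $\lambda_\gamma>0$ is the constant ratio between the normalisation of the chaos used there and ours.

\subsection{Proof of Theorem \ref{thm:shg}}

Theorem \ref{thm:exp} for (S) and \eqref{eq:limits} give \eqref{eq:shg}, with the stated error and with $f=f_*\kappa_\infty^{-1/(1+\beta)}$. Since $\mathcal Z(t)\le2\int_0^\infty\E\exp(-te^{\gamma c}M_X)\,dc$, Lemma \ref{lem:crude} shows that $f>0$. For $d=2$ we have $1+\beta=\gamma Q/2$, so \eqref{eq:ZR} gives the expansion of $\log Z_R$.

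It remains to prove \eqref{eq:prod}. Let $\mathcal M=\sqrt{M_XM_{-X}}$. Shifting the zero mode gives $\mathcal Z(t)=\frac2\gamma\E K_0(2t\mathcal M)$, where $K_0$ is the modified Bessel function. Hence
\[
\int_0^\infty t^{s-1}\mathcal Z(t)\,dt=\frac{\Gamma(s/2)^2}{2\gamma}\,\E\mathcal M^{-s}.
\]
A bounded interval of $t$ contributes at most $C^s$ to the left-hand side. By \eqref{eq:shg}, as $s\to\infty$ this side is therefore asymptotic to
\[
\sqrt{2\pi D_d}\,(1+\beta)\,\Gamma\big((1+\beta)s\big)\,f^{-(1+\beta)s}.
\]
Stirling's formula now gives
\[
\E\mathcal M^{-s}\sim A_d\sqrt{1+\beta}\;\Gamma(1+\beta s)\,(C')^{-\beta s}.
\]
Finally, $\log\mathcal M=\frac12(\log M_X+\log M_{-X})$ is a limit of convex functions of finitely many Gaussian variables. So $x\mapsto\P(\mathcal M\le e^x)$ is log-concave by (P), and Lemma \ref{lem:taub} yields \eqref{eq:prod}. \qed

\end{document}
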